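\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
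\newcommand{\cN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\GLt}{\widetilde{\mathrm{GL}}{}^+(2,\mathbb{R})}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\title[Brill--Noether reconstruction from a single wall]{Brill--Noether reconstruction of prime Fano threefolds from a single wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacovskis, Liu and Zhang proved that an index one prime Fano threefold of genus $g\geq 6$ is a Brill--Noether locus in a moduli space of stable objects in its Kuznetsov component, with the normal bundle predicted by Mukai. We give a short proof of their theorem. After a duality and one mutation, the whole moduli space lies on the wall spanned by the structure sheaf and the dual Mukai bundle. On this wall, both the stability of the projected points and their Brill--Noether characterization follow from a Jordan--H\"older argument. No destabilizing classes have to be enumerated.
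\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bondal and Orlov \cite{BO} recovers a smooth Fano variety $X$ from its bounded derived category $\Db(X)$. When $X$ is a threefold of Picard rank one, one can split off a few exceptional bundles and ask how much is remembered by what remains, the \emph{Kuznetsov component} $\Ku(X)$. For a cubic threefold nothing is lost \cite{BMMS}. For a general Gushel--Mukai threefold, one recovers $X$ only after marking an object of $\Ku(X)$ \cite{JLLZ}.

The geometric model for such a reconstruction is due to Mukai \cite{Muk01}. He described the prime Fano threefolds of genus $7$ and $9$ as Brill--Noether loci of rank two bundles on curves; see \cite{BF13,BF14} for the relation with $\Ku(X)$. He also predicted that every index one prime Fano threefold of genus $g\geq 6$ has a second embedding, whose normal bundle is a twist of the conormal bundle in the Grassmannian \cite{Muk02}. Jacovskis, Liu and Zhang \cite{JLZ} extended the reconstruction to all $g\geq 6$ and confirmed this prediction. They deduced a refined categorical Torelli theorem. The index two analogue of the reconstruction is proved in \cite{FLZ}.

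The purpose of this paper is to give a simpler proof of the main theorem of \cite{JLZ}. Let $X$ be a smooth Fano threefold with $\Pic(X)=\mathbb{Z}H$, where $H=-K_X$ and $H^3=2g-2$, and assume $g\geq 6$. There is a semiorthogonal decomposition
\[
\Db(X)=\langle \Ku(X),\cE,\oh_X\rangle .
\]
Here the \emph{Mukai bundle} $\cE$ is the pullback of the tautological subbundle under a morphism $\gamma\colon X\to\bG\coloneqq\Gr(r,r+n)$, where $(r,n)$ is $(2,g/2)$ for even $g$, $(5,5)$ for $g=7$, and $(3,3)$ for $g=9$. Write $i^*$ and $i^!$ for the left and right adjoints of the inclusion of $\Ku(X)$.

\begin{Thm}[{\cite[Theorem 1.1]{JLZ}}; Theorems \ref{thm:embedding} and \ref{thm:BN} below]\label{thm:main}
Let $\sigma$ be a Serre-invariant stability condition on $\Ku(X)$, and let $\sM=M_\sigma([i^*\oh_x])$ be the moduli space of $\sigma$-stable objects of class $[i^*\oh_x]$.
\begin{enumerate}[\normalfont(a)]
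\item The map $x\mapsto i^*\oh_x$ is an isomorphism from $X$ onto
\[
\mathsf{BN}_g\coloneqq\{F\in\sM \mid \dim\Ext^k(F,i^!\cE)=n\text{ for some }k\in\mathbb{Z}\}.
\]
\item If $g\neq 6$, or if $g=6$ and $X$ is ordinary (for instance general), then
\[
N_{X/\sM}\cong N^\vee_{X/\bG}(H).
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
In (b), $\bG$ is the full Grassmannian and $H=-K_X$, and $\cE$ has rank two when $g=12$. This is the setting of the proof in \cite{JLZ}. For $g=7,9,10$, Section~3 of that paper uses the symbol $\bG_X$ for a smaller homogeneous space. With that reading the two bundles would have different ranks.
\end{Rem}

The proof in \cite{JLZ}, the only one we know that covers all genera, has three computational parts. Numerical walls are listed and excluded in genus $7$ and $9$. The stability of $i^*\oh_x$ is obtained by solving a system of inequalities in each genus, and the solutions in genus $6$ and $8$ are ruled out with the help of earlier classifications of stable objects. Finally, the Brill--Noether locus is determined through further systems of inequalities, with a separate argument in genus $6$.

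We avoid all three by changing the embedding of $\Ku(X)$ in $\Db(X)$. Dualizing and mutating through $\cE^\vee$ turns a shift of $i^*\oh_x$ into an extension
\[
\oh_X[1]\longrightarrow D_x\longrightarrow\ker\bigl((\cE^\vee)^{\oplus r}\to\oh_x\bigr).
\]
Thus $D_x$ lies in the abelian category $\cW$ of objects that are semistable on the wall spanned by $\oh_X[1]$ and $\cE^\vee$. These two objects are simple in $\cW$ modulo sheaves of finite length. The key point, Proposition~\ref{prop:phase0}, is that the Bridgeland semistable objects of the same phase as $D_x$ are exactly the objects of the component that lie in $\cW$. The stability of $D_x$ is then read off from its composition factors. The Brill--Noether condition gives a map to $(\cE^\vee)^{\oplus r}$ which must fail to be surjective at some point, and this point is $x$.

We use no result of \cite{JLZ}. Apart from standard facts on $\cE$, on $\Ku(X)$ and on moduli spaces, we quote Li's Bogomolov inequality (Theorem~\ref{thm:Li}) and the existence and uniqueness of Serre-invariant stability conditions (Theorem~\ref{thm:known}). Both are also inputs of \cite{JLZ}.

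Several ideas are borrowed. We restrict t-structures by the method of \cite{BLMS}. Pertusi and Robinett \cite{PR} already combine this method with Li's inequality and with mutated copies of $\Ku(X)$, and a related duality functor appears in \cite{Zha}. Stability in $\Ku(X)$ is compared with tilt stability in index two in \cite{APR,FP,FLZ}. Reading a Brill--Noether condition on a wall goes back to Bayer \cite{Bay}. For the normal bundle we keep the family and the long exact sequence of \cite{JLZ}, and identify the maps by restricting to the diagonal.

\subsection{Organization}
Section~\ref{sec:fano} collects the facts we need about $X$ and introduces the dual model of $\Ku(X)$. Section~\ref{sec:stability} constructs a stability condition adapted to the wall and shows that it is Serre-invariant. The embedding and its normal bundle are treated in Section~\ref{sec:embedding}, and the Brill--Noether locus in Section~\ref{sec:BN}.

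\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item The ground field $\kk$ is algebraically closed of characteristic zero. As in \cite{JLZ}, we use over $\kk$ some results stated in the literature over $\mathbb{C}$. Functors are derived unless we say otherwise.
\item We put $d=H^3$. We regard $c_1$ as an integer and write $\mu=c_1/\rk$. The \emph{stable factors} of a torsion-free sheaf are the torsion-free $\mu$-stable factors of a refinement of its Harder--Narasimhan filtration.
\item The zero sheaf counts as a sheaf of finite length.
\item $\cN(-)$ is the numerical Grothendieck group. Stability conditions \cite{Bri} are numerical, and points of $\sM$ are taken up to even shifts.
\end{itemize}

\section{Prime Fano threefolds and a dual Kuznetsov component}\label{sec:fano}

In this section, we fix the numerical data attached to $X$ and move $\Ku(X)$ to a more convenient position inside $\Db(X)$.

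\subsection{Mukai bundles}
Put $c=c_1(\cE^\vee)$, $e=n-r\geq 0$ and $m=(r+1)/c$. The last two columns of the following table are explained below.
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$g$ & $r$ & $n$ & $c$ & $m$ & $h$ & $\mu(\cR)$\\
\midrule
$6,8,10,12$ & $2$ & $g/2$ & $1$ & $3$ & $n+2$ & $1/n$\\
$7$ & $5$ & $5$ & $2$ & $3$ & $16$ & $3/11$\\
$9$ & $3$ & $3$ & $1$ & $4$ & $14$ & $2/11$\\
\bottomrule
\end{tabular}
\end{center}
We use the following standard facts; see \cite{BKM,Kuz06,Kuz09,KP}.
\begin{itemize}
\item The pair $(\cE,\oh_X)$ is exceptional and $H\ch_2(\cE)=e$. The bundle $\cE^\vee$ is globally generated, with $\mathrm{R}\Gamma(\cE^\vee)=\kk^{r+n}$.
\item The Serre functor $S$ of $\Ku(X)$ satisfies $S^2=[4]$ if $g=6$ and $S^3=[5]$ if $g=8$. For $g=7,9,10$, the category $\Ku(X)$ is the derived category of a curve of genus $7,3,2$ respectively. For $g=12$ it is that of the $3$-Kronecker quiver.
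\end{itemize}

The bundle $\cE(H)$ is also globally generated, with $\mathrm{R}\Gamma(\cE(H))=\kk^h$. For even $g$ this holds because $\cE(H)\cong\cE^\vee$. For odd $g$, the threefold $X$ is a linear section of $\mathrm{OGr}_+(5,10)$ or $\mathrm{LGr}(3,6)$. By Borel--Weil--Bott, the tautological bundle there has no intermediate cohomology in any twist, and its twist by the ample generator is globally generated. Both properties pass to $X$. Serre duality gives $H^3(\cE(H))=0$, and Riemann--Roch gives $h$.

We therefore have a vector bundle $\cR$ defined by
\begin{equation}\label{eq:R}
0\to\cE^\vee(-H)\to\oh_X^{\oplus h}\to\cR\to 0,
\qquad\text{with}\quad \tfrac16\leq\mu(\cR)\leq\tfrac1m .
\end{equation}
This sequence is the mutation of the exceptional pair $(\cE^\vee(-H),\oh_X)$. Hence $\cR$ is exceptional and $\RHom(\cR,\oh_X)=0$.

\begin{Lem}\label{lem:semistable}
The bundles $\cE^\vee$ and $\cR$ are $\mu$-semistable.
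\end{Lem}

\begin{proof}
We argue as in \cite{Zub}. After enlarging $\kk$, choose a K3 surface $\Sigma\in|H|$ of Picard rank one \cite{Moi}. If $P$ is an exceptional bundle on $X$, then $\RHom(P,P(-H))=\kk[-3]$ by Serre duality, so $P|_\Sigma$ is simple and rigid. On a K3 surface of Picard rank one such a bundle is Gieseker stable \cite[Proposition 3.14]{Muk87}. Hence $P$ is $\mu$-semistable.
\end{proof}

\subsection{Li's inequality}
The wall we work on is the kernel of the linear form
\[
\lambda\coloneqq H\ch_2-e\,c_1 ,
\]
which vanishes on $\oh_X$, $\cE^\vee$ and $\oh_x$. The next statement is Li's theorem for slopes in $(0,\frac12]$. It applies to $\mu$-stable sheaves because they are tilt-stable at large volume. The inequality is strict because Li shows that equality forces rank $1$ or $2$.

\begin{Thm}[{\cite[Proposition 3.2]{Li}}]\label{thm:Li}
If $A$ is a torsion-free $\mu$-stable sheaf on $X$ of rank at least $3$ and slope $\mu\in(0,\frac12]$, then
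\[
\frac{H\ch_2(A)}{\rk A}<\max\Bigl\{0,\ \frac{d\mu^2}{2}-\frac34\Bigr\}.
\]
\end{Thm}

\begin{Lem}\label{lem:negative}
If the stable factors of a torsion-free sheaf $A\neq0$ have slopes in $(0,\frac1m]$, then $\lambda(A)<0$.
\end{Lem}

\begin{proof}
We may assume that $A$ is stable of slope $\mu$. Its rank is at least $m\geq3$, so $\lambda(A)/\rk A<\max\{-e\mu,\,q(\mu)\}$, where $q(\mu)=\frac{d}{2}\mu^2-e\mu-\frac34$. The function $q$ is convex and $q(0)<0$. The value $q(\frac1m)$ is $\frac{5-n}{9}-\frac34$ for even $g$, $-\frac1{12}$ for $g=7$, and $-\frac14$ for $g=9$. So $q<0$ on $[0,\frac1m]$.
\end{proof}

\subsection{The dual model}
Let $\bL_{\cE^\vee}M$ denote the cone of the evaluation map $\RHom(\cE^\vee,M)\otimes\cE^\vee\to M$. Dualizing gives $\Db(X)=\langle\oh_X,\cE^\vee,\Ku(X)^\vee\rangle$, and one mutation gives
\[
\Db(X)=\langle\oh_X,\cK,\cE^\vee\rangle,
\qquad
\Theta\colon\Ku(X)^{\mathrm{op}}\xrightarrow{\ \sim\ }\cK,\quad \Theta(F)=\bL_{\cE^\vee}(F^\vee).
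\]
By Serre duality, $\cK=\langle\cE^\vee,\oh_X(H)\rangle^\perp$. In particular $\cK=\Ku(X)\otimes\oh_X(H)$ for even $g$. For $x\in X$ put
\[
D_x\coloneqq\Theta(i^*\oh_x[-2]),\qquad
P_x\coloneqq\ker\bigl(\mathrm{ev}\colon\Hom(\cE^\vee,\oh_x)\otimes\cE^\vee\to\oh_x\bigr).
\]

\begin{Lem}\label{lem:dual}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item For $F\in\Ku(X)$ we have $\Ext^j(\Theta F,\cE^\vee)\cong\Ext^{1-j}(F,i^!\cE)^\vee$.
\item There is an exact triangle $\oh_X[1]\to D_x\to P_x$. Thus $D_x$ has class
\[
\delta\coloneqq[\oh_X[1]]+r[\cE^\vee]-[\oh_x].
\]
Moreover $\dim\Hom(D_x,\cE^\vee)=r$ and $\chi(\delta,\cE^\vee)=r-n$.
\item Every class in $\cN(\cK)$ with $\lambda=0$ is a rational multiple of $\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Apply $\RHom(-,\cE^\vee)$ to the triangle $\RHom(F,\cE)\otimes\cE^\vee\to F^\vee\to\Theta F$. Then use $\RHom(F^\vee,\cE^\vee)=\RHom(\cE,F)=0$ and adjunction.

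(b) We have $i^*\oh_x=\bL_{\cE}I_x[1]$, hence $D_x=\bL_{\cE^\vee}(I_x^\vee[1])$. The triangle is obtained by applying $\bL_{\cE^\vee}$ to $\oh_X[1]\to I_x^\vee[1]\to\oh_x[-1]$. It gives $\Hom(D_x,\cE^\vee)=\Hom(P_x,\cE^\vee)=\kk^r$ and $\chi(\delta,\cE^\vee)=-(r+n)+r+r$.

(c) The kernel of $\lambda$ on $\cN(X)_{\mathbb{Q}}\cong\mathbb{Q}^4$ consists of the classes $a[\oh_X]+a'[\cE^\vee]+a''[\oh_x]$. The conditions $\chi(-,\oh_X)=0$ and $\chi(\cE^\vee,-)=0$ read $a=a''$ and $a'=-ra''$.
\end{proof}

\section{Stability conditions on the wall}\label{sec:stability}

In this section, we describe the semistable objects of $\cK$ whose class is proportional to $\delta$. We first recall what is known about Serre-invariant stability conditions. We then construct one for which the description can be read off from the heart.

Fix $\beta=1/b$ for a sufficiently large integer $b\geq7$. Let $\cC=\Coh^\beta(X)$ be the heart consisting of the complexes $M$ in degrees $-1,0$ with $\mu^+(\cH^{-1}M)\leq\beta<\mu^-(\cH^0M)$. It is noetherian \cite[proof of Lemma 3.2.4]{BMT}. The \emph{degree}
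\[
\deg\coloneqq c_1-\beta\rk
\]
takes values in $\beta\mathbb{Z}_{\geq0}$ on $\cC$. Subobjects and quotients of objects of $\cC$ are taken in $\cC$.

\subsection{Serre-invariant stability conditions}
A stability condition is \emph{Serre-invariant} if the Serre functor preserves its $\GLt$-orbit. We identify stability conditions on $\Ku(X)$ and on $\cK$ through $\Theta$, changing the sign of the phases. This preserves stable objects and Serre-invariance. Recall that for $\alpha>0$, tilt stability on $\cC$ is defined by
\[
Z_{\alpha,\beta}=\tfrac12\alpha^2d\rk-H\ch_2^\beta+\mathfrak{i}\,d\deg,
\qquad
\mu_{\alpha,\beta}=-\operatorname{Re}Z_{\alpha,\beta}/\operatorname{Im}Z_{\alpha,\beta},
\]
where $\ch^\beta=\exp(-\beta H)\ch$.

\begin{Thm}\label{thm:known}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item \textup{\cite{Mac}} On a smooth projective curve of positive genus, every stability condition lies in the orbit of slope stability. In particular it is Serre-invariant.
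\item \textup{\cite[Theorem 6.9]{BLMS}, \cite[Theorem 3.18]{PR}} Let $g$ be even, let $0<\alpha\ll\beta\ll1$, and let $\mu_{\alpha,\beta}(\oh_X[1])<\nu<\mu_{\alpha,\beta}(\cE^\vee)$. Consider the torsion pair $\cT'=\{\mu^-_{\alpha,\beta}>\nu\}$, $\cF'=\{\mu^+_{\alpha,\beta}\leq\nu\}$ in $\cC$. Then $\langle\cF'[1],\cT'\rangle\cap\cK$ is the heart of a Serre-invariant stability condition on $\cK$. Its central charge is $Z_{\alpha,\beta}$, rotated so that slope $\nu$ lies on the positive real axis.
\item \textup{\cite[Theorem A.10]{JLLZ}; see also \cite[\S3]{FP}.} The Serre-invariant stability conditions on $\Ku(X)$ form a single $\GLt$-orbit.
\end{enumerate}
\end{Thm}

In (b) we have tensored the published statement with $\oh_X(H)$. The following bound is well known (cf.\ \cite[\S3]{FP}), and we include its proof.

\begin{Lem}\label{lem:gldim}
Let $A$ and $B$ be semistable for a Serre-invariant stability condition on $\Ku(X)$, or equivalently on $\cK$. Then $\Hom(A,B)=0$ if $\phi(B)>\phi(A)+2$. For $g\neq6$ this also holds if $\phi(B)=\phi(A)+2$.
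\end{Lem}

\begin{proof}
We work in $\Ku(X)$ and put $\phi=\phi(A)$. The functor $S$ acts on phases by an increasing function $f$ with $f(t+1)=f(t)+1$. By Serre duality it suffices to show $f(\phi)\leq\phi+2$, with strict inequality for $g\neq 6$. If $f(\phi)\geq\phi+2$, then $\phi(S^jA)\geq\phi+2j$ for all $j\geq1$, and likewise with strict inequalities. This settles $g=6$ and $g=8$, where $S^2=[4]$ and $S^3=[5]$.

In the other cases $\Ku(X)$ is the derived category of a hereditary category, so $S[-1]$ preserves each $\mathrm{D}^{\geq a}$. Phases are bounded above on $\mathrm{D}^{\geq a}$. For curves this follows from Theorem~\ref{thm:known}(a). For the quiver it holds because every representation is an iterated extension of the two simple ones. Hence $\phi(S^jA)-j$ is bounded above, and $f(\phi)<\phi+2$.
\end{proof}

\subsection{Objects on the wall}
Besides $\lambda$, we use the linear form
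\[
\theta\coloneqq c_1(\delta)\rk-\rk(\delta)\,c_1=\deg(\delta)\rk-\rk(\delta)\deg .
\]
It satisfies $\theta(\delta)=0$, $\theta(\cE^\vee)=c>0$ and $\theta(\oh_X[1])=-rc<0$. Tuples of numbers are ordered lexicographically.

\begin{Lem}\label{lem:deg0}
If $M\in\cC$ has degree $0$, then either $\lambda(M)>0$ or $M$ is a sheaf of finite length.
\end{Lem}

\begin{proof}
The sheaf $\cH^0M$ has dimension at most one. The sheaf $\cH^{-1}M$ is zero or $\mu$-semistable of slope $\beta$. Apply Lemma~\ref{lem:negative}.
\end{proof}

\begin{Lem}\label{lem:wall}\leavevmode
\begin{enumerate}[\normalfont(a)]
\item Let $P$ be $\oh_X[1]$ or $\cE^\vee$, and let $0\neq A\subset P$. Then either $\lambda(A)<0$ or $P/A$ is a sheaf of finite length.
\item Every nonzero subobject of $\oh_X[1]$ or of $\cE^\vee(-H)[1]$ has $(\lambda,\theta)<0$.
\item Every quotient of $\oh_X(H)$ has $\lambda>0$ or is a sheaf of finite length.
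\end{enumerate}
\end{Lem}

\begin{proof}
Let $A$ be a subobject of a $\mu$-semistable bundle $P\in\cC$. The exact sequence $0\to\cH^{-1}(P/A)\to A\to P$ shows that $A$ is a torsion-free sheaf whose stable factors have slopes in $(\beta,\mu(P)]$. We use this for $\cE^\vee$, $\cR$ and $\oh_X(H)$.

(a) If $\deg(P/A)=0$, apply Lemma~\ref{lem:deg0}. For $P=\oh_X[1]$ this is the only case. Indeed $\deg P=\beta$, so otherwise $\deg A=0$. Then $\cH^{-1}A\subset\oh_X$ vanishes and $A$ is a sheaf of dimension at most one, whence $\Hom(A,\oh_X[1])=0$.

Now let $P=\cE^\vee$ and $\deg A<\deg\cE^\vee$. Consider a stable factor of $A$ with $(\rk,c_1)=(\rho,a)$. Since $mc-r=1$, we have
\[
(\rho,a)=(ma-\rho)\,(r,c)+(c\rho-ra)\,(m,1).
\]
The second coefficient is nonnegative and $(m,1)$ has positive degree. The factor has degree less than $\deg\cE^\vee$, so the integer $ma-\rho$ is at most $0$. Thus $a/\rho\leq 1/m$, and $\lambda(A)<0$ by Lemma~\ref{lem:negative}.

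(b) For $\oh_X[1]$ this follows from (a). For $\cR$ the same statement holds by Lemma~\ref{lem:negative}, since $\beta<\mu(\cR)\leq\frac1m$. The statement is preserved under extensions, and \eqref{eq:R} gives an exact sequence $0\to\cR\to\cE^\vee(-H)[1]\to\oh_X[1]^{\oplus h}\to0$ in $\cC$.

(c) Put $\ell=\lambda(\oh_X(H))=\frac d2-e>0$. We claim that every stable sheaf $A$ of slope $\mu\in(\beta,1]$ satisfies $\lambda(A)\leq\frac{\ell}{1-\beta}\deg A$. For $\mu\leq\frac1m$ this follows from Lemma~\ref{lem:negative}. Otherwise $\mu\geq\frac{\beta}{1-\beta}$, and Bogomolov's inequality gives
\[
\frac{\lambda(A)}{\rk A}\leq\frac{d\mu^2}{2}-e\mu\leq\ell\mu^2\leq\ell\,\frac{\mu-\beta}{1-\beta}.
\]
So the claimed inequality holds for all subobjects of $\oh_X(H)$, with equality for $\oh_X(H)$ itself. Every quotient therefore has $\lambda\geq\frac{\ell}{1-\beta}\deg$, and we conclude by Lemma~\ref{lem:deg0}.
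\end{proof}

\begin{Def}
Let $\cW\subset\cC$ be the full subcategory of objects $M$ such that $\lambda(M)=0$ and $\lambda(A)\leq0$ for all $A\subset M$.
\end{Def}

This is $\lambda$-semistability in the sense of King \cite{Kin}. The image of a map between objects of $\cW$ has both $\lambda\leq0$ and $\lambda\geq0$. Hence $\cW$ is closed under kernels, images and cokernels in $\cC$. It is also closed under extensions. By Lemmas~\ref{lem:deg0} and \ref{lem:wall}(a), it contains the sheaves of finite length, $\oh_X[1]$ and $\cE^\vee$. So it contains $P_x$ and $D_x$.

\subsection{A stability condition adapted to the wall}
We tilt $\cC$ at $\lambda=0$, using $\theta$ to put $\cE^\vee$ and $\oh_X[1]$ on opposite sides. Set $w=(\lambda,\theta,-\deg)$, and let $\cT\subset\cC$ consist of the objects all of whose quotients have $w\geq0$. This class is closed under quotients and extensions. As $\cC$ is noetherian, it is part of a torsion pair $(\cT,\cF)$.

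Every nonzero $M\in\cF$ has $w(M)<0$. Otherwise, take a counterexample of minimal degree. Since $M\notin\cT$, it has a quotient with $w<0$. This quotient has positive degree by Lemma~\ref{lem:deg0}, so its kernel is a counterexample of smaller degree.

Consequently $w\geq0$ on the heart $\cB\coloneqq\langle\cF[1],\cT\rangle$, with equality only for sheaves of finite length. Put
\[
\cA\coloneqq\cB\cap\cK,\qquad Z\coloneqq\deg+\,\mathfrak{i}\lambda .
\]

\begin{Prop}\label{prop:sigma0}
The category $\cK$ is closed under taking cohomology objects with respect to $\cB$, and $\sigma_0=(\cA,Z)$ is a Serre-invariant stability condition on $\cK$.
\end{Prop}

\begin{proof}
\emph{Step 1: the heart} (cf.\ \cite[\S4]{BLMS}). Let $P$ be $\cE^\vee$ or $\oh_X(H)$. By Lemma~\ref{lem:wall}, $P\in\cT$ and $P(-H)[1]\in\cF$. For $M\in\cB$, the group
\[
\Ext^j(P,M)=\Hom(M,P(-H)[3-j])^\vee
\]
therefore vanishes unless $j\in\{0,1\}$. So for any $M\in\Db(X)$, the spectral sequence $\Ext^p(P,\cH^q_{\cB}M)\Rightarrow\Ext^{p+q}(P,M)$ degenerates. This proves the first assertion, and $\cA$ is the heart of a bounded t-structure on $\cK$.

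\emph{Step 2: the central charge.} A nonzero object of $\cA$ is not a sheaf of finite length, so it has $w>0$. If it has $\lambda=0$, then it has $\theta=0$ by Lemma~\ref{lem:dual}(c), and so $\deg<0$. Thus $Z$ is a stability function on $\cA$. Since $\deg\geq0$ on $\cC$, we also get
\begin{equation}\label{eq:signs}
\lambda>0\ \text{ on nonzero objects of }\cT\cap\cK,\qquad
\lambda\leq0\ \text{ on }\cF\cap\cK .
\end{equation}

If $N\subset M$ in $\cA$, then $\cH^{-1}_{\cC}N\subset\cH^{-1}_{\cC}M$. Hence $\deg N\geq-\deg\cH^{-1}_{\cC}M$, and also $0\leq\lambda(N)\leq\lambda(M)$. As $Z$ has discrete image, it takes finitely many values on the subobjects $N$ with $\phi(N)>\phi(M)$. So Harder--Narasimhan filtrations exist \cite[Proposition 2.4]{Bri}. The support property holds because $Z$ is injective on $\cN(\cK)_{\mathbb{R}}$, by Lemma~\ref{lem:dual}(c).

\emph{Step 3: Serre-invariance.} For odd $g$ this is Theorem~\ref{thm:known}(a). Let $g$ be even, so that $e>0$. Take $0<\alpha\ll\beta$ and $\nu=\mu_{\alpha,\beta}(\delta)$. We have
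\[
-\operatorname{Re}Z_{\alpha,\beta}=\lambda+(e-\beta d)\deg+s\rk,
\qquad s=e\beta-\tfrac d2(\alpha^2+\beta^2),
\]
and therefore
\[
d\deg\cdot\,(\mu_{\alpha,\beta}-\nu)=\lambda+t\theta,\qquad t=s/\deg\delta .
\]
For small $\beta$ the number $t$ is positive, and it tends to $0$ with $\beta$. Since $\theta(\oh_X[1])<0<\theta(\cE^\vee)$, Theorem~\ref{thm:known}(b) applies to $\nu$. It gives a Serre-invariant stability condition $(\cA',Z')$.

On $\cN(\cK)$, the form $\theta$ is a fixed multiple of $\lambda$ by Lemma~\ref{lem:dual}(c). So $\lambda+t\theta$ restricts to a positive multiple of $\lambda$ when $\beta$ is small. Together with Lemma~\ref{lem:deg0}, this shows that \eqref{eq:signs} also holds for $(\cT',\cF')$.

We now argue as in \cite[Lemma 8.11]{BMS}. Let $M\in\cA'$. Then $\cH^{-1}_{\cB}M$ is the $\cT$-part of $\cH^{-1}_{\cC}M\in\cF'$, and $(\cH^1_{\cB}M)[-1]$ is the $\cF$-part of $\cH^0_{\cC}M\in\cT'$. Both lie in $\cK$ by Step~1, so both vanish by the two versions of \eqref{eq:signs}. Hence $\cA'\subset\cA$, and the two hearts are equal. Finally, $Z$ and $Z'$ are positive on $\delta$ and have positively proportional imaginary parts. So $\sigma_0$ lies in the orbit of $(\cA',Z')$.
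\end{proof}

By Theorem~\ref{thm:known}(c), we may assume from now on that the stability condition $\sigma$ of Theorem~\ref{thm:main} corresponds to $\sigma_0$ under $\Theta$. Let $\cP(0)$ be the category of $\sigma_0$-semistable objects of phase $0$.

\begin{Prop}\label{prop:phase0}
We have $\cP(0)=\cW\cap\cK$.
\end{Prop}

\begin{proof}
By definition, $M\in\cP(0)$ if and only if $M[1]\in\cA$ and $\lambda(M)=0$.

Let $M\in\cW\cap\cK$. Its $\cT$-part $\cH^0_{\cB}M$ lies in $\cK$ and has $\lambda\leq0$, so it vanishes by \eqref{eq:signs}. Thus $M\in\cF$, and $M\in\cP(0)$.

Conversely, let $M\in\cP(0)$, and take the triangle $N[1]\to M[1]\to Y$ with $N\in\cF$ and $Y\in\cT$. The pair $(\lambda,\theta)$ is nonnegative on $N[1]$ and on $Y$, and it vanishes on $M$. So it vanishes on $N$ and on $Y$. It follows that $N\in\cW$. Also $w(Y)\geq0$ forces $\deg Y=0$, so $Y$ is a sheaf of finite length. Since $M\in\cK$,
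\[
\Hom(\cE^\vee,Y)\cong\Ext^2(\cE^\vee,N)\cong\Hom(N,\cE^\vee(-H)[1])^\vee .
\]
Subobjects of $N\in\cF$ have $(\lambda,\theta)\leq0$, so quotients of $N$ have $(\lambda,\theta)\geq0$. The last group therefore vanishes by Lemma~\ref{lem:wall}(b). Hence $Y=0$ and $M=N$.
\end{proof}

\section{The embedding into the Bridgeland moduli space}\label{sec:embedding}

In this section, we show that the projections of points are stable. We then study the resulting map $X\to\sM$ and compute its normal bundle.

\subsection{Stability of projected points}

\begin{Prop}\label{prop:stable}
For every $x\in X$, the object $D_x$ is $\sigma_0$-stable of phase $0$. Hence $i^*\oh_x$ is $\sigma$-stable.
\end{Prop}

\begin{proof}
We have $D_x\in\cW\cap\cK=\cP(0)$. Suppose that $A$ is a nonzero proper subobject of $D_x$ in $\cP(0)$. By Lemma~\ref{lem:dual}(c), $[A]=t\delta$ with $0<t<1$.

The kernel of the composition $A\to D_x\to(\cE^\vee)^{\oplus r}$ is contained in $\oh_X[1]$. Filtering the target by its summands, we get a filtration of $A$ in $\cW$ whose factors are one subobject of $\oh_X[1]$ and $r$ subobjects of $\cE^\vee$. By Lemma~\ref{lem:wall}(a), each factor is zero or has finite colength. So
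\[
[A]=a[\oh_X[1]]+a'[\cE^\vee]+a''[\oh_x]\quad\text{with }a\in\{0,1\}.
\]
These three classes are linearly independent. Hence $t=a$, a contradiction.
\end{proof}

\subsection{The normal bundle}
Recall that $\sM$ is a separated algebraic space \cite{BLMNPS}. Its tangent space at $F$ is $\Ext^1(F,F)$, and it is smooth at $F$ if $\Ext^2(F,F)=0$.

Put $V=H^0(\cE^\vee)^\vee$ and $\cQ=(V\otimes\oh_X)/\cE$, so that $\gamma^*\Omega_{\bG}=\cQ^\vee\otimes\cE$. Let $\pi\colon X\times X\to X$ be the first projection and $\Delta$ the diagonal. The compositions $\cE_y\to V\to\cQ_x$ vanish for $x=y$, so they define a map $\epsilon$ and a triangle
\begin{equation}\label{eq:family}
\cQ^\vee\boxtimes\cE\xrightarrow{\ \epsilon\ }\cI_\Delta\longrightarrow\cJ .
\end{equation}
By the usual description of the tangent bundle of $\bG$, the underived restriction of $\epsilon$ to the diagonal is the codifferential $d\gamma^\vee\colon\gamma^*\Omega_{\bG}\to\cI_\Delta/\cI_\Delta^2=\Omega_X$.

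Since $\RHom(\cE,I_x)=\cQ_x^\vee$, the restriction of $\cJ$ to $\{x\}\times X$ is $\cJ_x=\bL_{\cE}I_x=i^*\oh_x[-1]$. By Proposition~\ref{prop:stable}, the family $\cJ[1]$ defines a morphism $p\colon X\to\sM$.

\begin{Thm}\label{thm:embedding}
The morphism $p$ is a closed embedding. Assume that $g\neq6$ or that $X$ is ordinary. Then $\gamma$ is a closed embedding, $\sM$ is smooth along $p(X)$, and $N_{X/\sM}\cong N^\vee_{X/\bG}(H)$.
\end{Thm}

\begin{proof}
If $\cG\in\Db(X\times X)$ satisfies $\pi_*\cG=0$, then duality for $\Delta$ gives functorial isomorphisms
\begin{equation}\label{eq:diagonal}
\pi_*\mathcal{H}om(\cI_\Delta,\cG)\cong\pi_*\mathcal{H}om(\oh_\Delta,\cG)[1]\cong(\Delta^*\cG)(H)[-2].
\end{equation}
This applies to all three terms of \eqref{eq:family}. Moreover $\pi_*\mathcal{H}om(\cI_\Delta,\cJ)\cong\pi_*\mathcal{H}om(\cJ,\cJ)$, because $\RHom(\cE,\cJ_x)=0$. The Kodaira--Spencer map of $\cI_\Delta$ identifies $T_X$ with $\mathcal{E}xt^1_\pi(\cI_\Delta,\cI_\Delta)$. Applying \eqref{eq:diagonal} to \eqref{eq:family} thus yields an exact sequence
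\begin{equation}\label{eq:five}
0\to T_X\to\mathcal{E}xt^1_\pi(\cJ,\cJ)\to\gamma^*\Omega_{\bG}(H)\xrightarrow{d\gamma^\vee}\Omega_X(H)\to\mathcal{E}xt^2_\pi(\cJ,\cJ)\to0 .
\end{equation}
The same computation on $\{x\}\times X$ gives the corresponding sequence for the groups $\Ext^j(\cJ_x,\cJ_x)$. Kodaira--Spencer classes commute with the morphism of families $\cI_\Delta\to\cJ$, so the first arrow is $dp$. Hence $p$ is unramified. It is also injective, because $\cH^0(D_x)=P_x$ determines $x$. As $X$ is proper, $p$ is a closed embedding.

For an ordinary threefold of genus $6$, the map $\gamma$ is an embedding by definition. Let $g\neq6$. The pointwise form of \eqref{eq:diagonal} identifies $\Ext^2(\cJ_y,\cJ_x)$ with the fibre at $y$ of the cokernel of $\epsilon_x\colon\cQ_x^\vee\otimes\cE\to I_x$. This group vanishes by Lemma~\ref{lem:gldim}. The image of $\epsilon_x$ is the ideal of $\gamma^{-1}(\gamma(x))$, so the fibres of $\gamma$ are reduced points and $\gamma$ is again a closed embedding.

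In both cases $d\gamma^\vee$ is surjective with kernel $N^\vee_{X/\bG}$. Hence $\Ext^2(\cJ_x,\cJ_x)=0$ for all $x$, the space $\sM$ is smooth along $p(X)$, and $\mathcal{E}xt^1_\pi(\cJ,\cJ)=p^*T_{\sM}$. The formula for $N_{X/\sM}$ follows from \eqref{eq:five}.
\end{proof}

\section{The Brill--Noether locus}\label{sec:BN}

In this section, we complete the proof of Theorem~\ref{thm:main} by identifying the image of $p$.

\begin{Thm}\label{thm:BN}
We have $p(X)=\mathsf{BN}_g$.
\end{Thm}

We first show that only two values of $k$ matter in the definition of $\mathsf{BN}_g$.

\begin{Lem}\label{lem:twodegrees}
If $M\in\cP(0)$, then $\Ext^j(M,\cE^\vee)=0$ for $j\notin\{0,1\}$.
\end{Lem}

\begin{proof}
For $j<0$ this holds because $M$ and $\cE^\vee$ lie in $\cC$. By \eqref{eq:R} and Serre duality, $\RHom(\cE^\vee,\cR)=\kk[-2]$ and $\RHom(M,\cR)=0$. So $G\coloneqq\bL_{\cE^\vee}\cR[1]$ fits into a triangle
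\[
\cR[1]\to G\to\cE^\vee,
\]
and $\Ext^j(M,\cE^\vee)=\Hom(M,G[j])$. We have $G\in\cK$, since $\RHom(\cR,\oh_X)=0$. We also have $G\in\cB$, since $\cE^\vee\in\cT$ and $\cR$ is a subobject of $\cE^\vee(-H)[1]\in\cF$. Thus $G\in\cA$. For $j\geq2$ all Harder--Narasimhan factors of $G[j]$ have phase greater than $2$, and Lemma~\ref{lem:gldim} applies.
\end{proof}

\begin{Prop}\label{prop:point}
Let $M\in\cP(0)$ have class $\delta$. If $\dim\Hom(M,\cE^\vee)\geq r$, then $M\cong D_x$ for some $x\in X$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:phase0}, $M\in\cW$. Choose linearly independent maps $f_1,\dots,f_r\colon M\to\cE^\vee$, and let $f\colon M\to(\cE^\vee)^{\oplus r}$ be the map with these components.

\emph{Step 1: $\cok f$ is a sheaf of finite length.} Suppose inductively that the cokernel of $(f_1,\dots,f_j)$ has finite length, and let $M_j\in\cW$ be the kernel. Every map from the image of $(f_1,\dots,f_j)$ to $\cE^\vee$ extends to $(\cE^\vee)^{\oplus j}$, since $\Ext^1(\oh_y,\cE^\vee)=0$ for all $y\in X$. By linear independence, $f_{j+1}$ is therefore nonzero on $M_j$. The object $f_{j+1}(M_j)$ lies in $\cW$, so it has finite colength in $\cE^\vee$ by Lemma~\ref{lem:wall}(a). Hence the cokernel of $(f_1,\dots,f_{j+1})$ has finite length.

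\emph{Step 2: $\cok f\neq0$.} Otherwise $K=\ker f\in\cW$ has class $[\oh_X[1]]-[\oh_x]$, and its degree $\beta$ is the smallest positive one. Since $\rk K=-1$, the subobject $(\cH^{-1}K)[1]$ is nonzero. It has $\lambda\leq0$, so it has positive degree by Lemma~\ref{lem:deg0}. Thus $\cH^0K$ has degree $0$, and so has dimension at most one. Then $\cH^{-1}K$ is torsion-free of rank one with $c_1=0$, so it is an ideal sheaf $I_Y$. We obtain
\[
-[\oh_x]=[K]-[\oh_X[1]]=[\oh_Y]+[\cH^0K].
\]
This is impossible, as no sheaf has Hilbert polynomial $-1$.

\emph{Step 3.} By Steps 1 and 2, there are a point $x$ and a nonzero map $u\colon\kk^r\otimes\cE^\vee\to\oh_x$ with $uf=0$. Write $u=\mathrm{ev}\circ(v\otimes\mathrm{id})$ for a nonzero linear map $v\colon\kk^r\to\Hom(\cE^\vee,\oh_x)$. The map $(v\otimes\mathrm{id})f$ is nonzero, by linear independence, and it factors through $P_x$. Since $\Hom(M,\oh_X[2])=0$, it lifts to a nonzero map $M\to D_x$. As $D_x$ is stable and $M$ is semistable of the same phase and class, this map is an isomorphism.
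\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BN}]
Let $F\in\sM$. Then $\Theta F$ is $\sigma_0$-stable of class $\delta$. As $Z(\delta)>0$, an even shift $M$ of $\Theta F$ lies in $\cP(0)$. Put $h^j=\dim\Ext^j(M,\cE^\vee)$. By Lemmas~\ref{lem:dual} and \ref{lem:twodegrees}, we have $h^0-h^1=r-n$, and $F\in\mathsf{BN}_g$ if and only if $h^0=n$ or $h^1=n$.

Since $n\geq r$, either equality gives $h^0\geq r$, and then $F\in p(X)$ by Proposition~\ref{prop:point}. Conversely, $M=D_x$ has $h^0=r$ by Lemma~\ref{lem:dual}(b), and hence $h^1=n$.
\end{proof}

\begin{Rem}
The isomorphism $X\cong\mathsf{BN}_g$ also holds for the determinantal scheme structure on $\mathsf{BN}_g$. Indeed, the tangent space of that scheme at $p(x)$ is the kernel of the Petri map
\[
\Ext^1(\cJ_x,\cJ_x)\to\Hom\bigl(\Ext^1(\cJ_x,\cE),\Ext^2(\cJ_x,\cE)\bigr)=\cQ_x^\vee\otimes\Ext^2(I_x,\cE).
\]
This is the arrow following $dp$ in the pointwise form of \eqref{eq:five}, so its kernel is $T_xX$.
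\end{Rem}

\end{document}
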